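\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\IR}{\mathbb R}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Mazur--Ulam property of non-smooth planes]{A short proof that
non-smooth $2$-dimensional Banach spaces have the Mazur--Ulam property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banakh and Cabello S\'anchez proved that if a $2$-dimensional Banach space is
not smooth, then each isometry of its unit sphere onto the unit sphere of a
Banach space is the restriction of a linear isometry. We give a short
elementary proof of this theorem. It follows one family of parallel chords,
needs only one-sided derivatives of the norm, and treats all non-smooth norms
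at once.
\end{abstract}
\maketitle

\section{Introduction}

All Banach spaces in this paper are real, and $B_X$ and $S_X$ stand for the
closed unit ball and the unit sphere of a space $X$. Mazur and Ulam \cite{MU}
showed that an isometry of one Banach space onto another must be affine, and
Mankiewicz \cite{Man} obtained the same conclusion for an isometry of one unit
ball onto another. The corresponding question for spheres was raised in
\cite{Tingley}.

\begin{problem}[Tingley, 1987]\label{prob}
Is every bijective isometry $f:S_X\to S_Y$ the restriction of a linear isometry
of $X$ onto $Y$?
\end{problem}

The following term is due to Cheng and Dong \cite{CD}.

\begin{definition}
We say that $X$ has the {\em Mazur--Ulam property} if Problem~\ref{prob} has a
positive answer for this $X$ and for all Banach spaces $Y$ and all $f$.
\end{definition}

Kadets and Mart\'\i n \cite{KM} established this property for polyhedral spaces
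of finite dimension, and Cabello S\'anchez \cite{San} for $2$-dimensional spaces
that are not strictly convex.

A {\em supporting functional} at $u\in S_X$ is a functional $\varphi\in X^*$ with
$\|\varphi\|=\varphi(u)=1$. We call $u$ a {\em corner} if there is more than one
such functional. Thus $X$ is {\em non-smooth} exactly when $S_X$ has a corner.
Our aim is a short proof of the main result of \cite{BCS}.

\begin{theorem}[Banakh, Cabello S\'anchez]\label{t:main}
If a $2$-dimensional Banach space is not smooth, then it has the Mazur--Ulam
property.
\end{theorem}

The original proof has three cases: spaces that are not strictly convex, for
which it quotes \cite{San}; spheres with more than two corners; and spheres with
exactly two. It relies on the arc-length parameterization of the sphere, on a
covering theorem of Sierpi\'nski, and on Tingley's theorem that
$f(-x)=-f(x)$. Banakh \cite{Ban} then used Theorem~\ref{t:main} to settle all
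$2$-dimensional spaces.

Problem~\ref{prob} has recently been solved in full in \cite{OAI}, which gives a
second proof of Theorem~\ref{t:main}. That argument maximizes a distance defect,
aligns two extremal chords by a fixed point theorem, excludes the resulting
configuration by a series of secant estimates, and ends with the Mazur--Ulam
theorem. Its first two steps become easier in the plane, but the estimates and
the last step are still needed. A different approach to spheres of finite
dimension, through null Lagrangians, is developed in \cite{NT}.

The proof below uses none of these results. It takes the chords of $S_X$
parallel to a corner and shows that their images are again parallel to a corner
(Lemma~\ref{l:parallel}). Differentiating one distance from the right and from
the left then gives the two coordinates of $f$ (Lemma~\ref{l:affine}).

\begin{remark}
The idea of detecting chords parallel to a corner by distances on the sphere is
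due to Cabello S\'anchez \cite{CS}. It was combined with the countability of the
set of corners in \cite[\S4]{BCS}, where a form of Lemma~\ref{l:parallel} is
proved for strictly convex spaces. One-sided derivatives of a distance are used
to find tangent vectors in \cite[\S5]{BCS}. Our simplification has two sources.
First, we detect corners by the four-point inequality \eqref{eq:four}, which
requires neither strict convexity nor smoothness of the ends of the chord. It is
a quantitative form of the classical inequality between the diagonals and two
opposite sides of a convex quadrilateral. Second, we use supporting functionals
at the corner as coordinates, and then a single corner determines the linear
extension.
\end{remark}

\section{Corners of the unit sphere of a $2$-dimensional Banach space}

Let $Z$ be a $2$-dimensional Banach space and $u\in S_Z$. The supporting
functionals at $u$ form a non-empty compact convex subset of the line
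$\{\varphi\in Z^*:\varphi(u)=1\}$, that is, a segment $[\alpha,\beta]$. We call
$\alpha$ and $\beta$ the {\em extreme functionals} at $u$. The point $u$ is a
corner if and only if $\alpha\ne\beta$. In this case $\alpha,\beta$ is a basis
of $Z^*$, and the kernel of $\alpha-\beta$ is $\IR u$.

The following three facts are standard; we include their proofs.

\begin{lemma}\label{l:basic}
Let $\alpha,\beta$ be the extreme functionals at $u\in S_Z$.
\begin{enumerate}
\item If $\ell>0$, then
$\|\ell u+v\|=\ell+\max\{\alpha(v),\beta(v)\}+o(\|v\|)$ as $v\to0$.
\item If $u$ is a corner and $a,b,x\in Z$ satisfy $b-a=\ell u$ and
$\|b-x\|+\|x-a\|=\ell$, then $b-x=\|b-x\|\,u$.
\item The sphere $S_Z$ has at most countably many corners.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $\varphi_v\in S_{Z^*}$ with $\varphi_v(\ell u+v)=\|\ell u+v\|$. Then
$$\ell+\max\{\alpha(v),\beta(v)\}\le\|\ell u+v\|\le\ell+\varphi_v(v).$$
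As $v\to0$ we have $\varphi_v(u)\to1$, so by the compactness of $S_{Z^*}$ the
distance from $\varphi_v$ to $[\alpha,\beta]$ tends to zero. Hence
$\varphi_v(v)\le\max\{\alpha(v),\beta(v)\}+o(\|v\|)$.
\smallskip

2. For $\varphi\in\{\alpha,\beta\}$ we have
$\ell=\varphi(b-x)+\varphi(x-a)\le\|b-x\|+\|x-a\|=\ell$, which forces
$\varphi(b-x)=\|b-x\|$. So both $\alpha$ and $\beta$ vanish on
$b-x-\|b-x\|\,u$.
\smallskip

3. Fix $e\in S_Z\setminus\IR u$. Any corner other than $\pm e$ is a multiple of
$u+te$ for some $t\in\IR$. Its extreme functionals differ at $e$, so by (1) the
convex function $s\mapsto\|u+se\|$ is not differentiable at $t$. A convex
function on $\IR$ has at most countably many such points.
\end{proof}

\section{Chords parallel to a corner}\label{s:chords}

From now on $X$ is a $2$-dimensional Banach space, $c\in S_X$ is a corner with
extreme functionals $\alpha,\beta$, and $f:S_X\to S_Y$ is a bijective isometry
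onto the unit sphere of a Banach space $Y$. Since $S_Y$ is compact, $Y$ has
finite dimension, and since $S_Y$ is homeomorphic to a circle, $\dim Y=2$.

Put $h=\alpha-\beta$ and $m=\|h\|$. For $t\in[-m,m]$ the line $h^{-1}(t)$ is
parallel to $c$ and meets $B_X$ in a segment $[a_t,b_t]$, where
$$a_t,b_t\in S_X,\qquad b_t-a_t=\ell_t\,c,\qquad \ell_t\ge0.$$
If $|t|<m$, then this line passes through the interior of $B_X$, so $\ell_t>0$
and the midpoint of $[a_t,b_t]$ is not on $S_X$.

Since $B_X$ is compact and convex, the functions $t\mapsto\alpha(b_t)$ and
$t\mapsto-\alpha(a_t)$ are concave and upper semicontinuous on $[-m,m]$. As
$h(a_t)=h(b_t)=t$, it follows that $a_t$ and $b_t$ are continuous in $t$ on
$[-m,m]$ and locally Lipschitz on $(-m,m)$. The same is true of their images
$$\tilde a_t=f(a_t)\quad\mbox{and}\quad\tilde b_t=f(b_t).$$

\begin{lemma}\label{l:parallel}
There is a corner $\tilde c\in S_Y$ such that
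$\tilde b_t-\tilde a_t=\ell_t\,\tilde c$ for all $t\in[-m,m]$.
\end{lemma}

\begin{proof}
Fix $t\in(-m,m)$ and let $u_t=(\tilde b_t-\tilde a_t)/\ell_t\in S_Y$. For $s$
near $t$ consider
$$D(s)=\|b_s-a_t\|+\|b_t-a_s\|-\|b_s-a_s\|-\|b_t-a_t\|.$$
The functionals $\alpha,\beta$ have norm one and $\alpha(c)=\beta(c)=1$, so
\begin{equation}\label{eq:four}
D(s)\ge\alpha(b_s-a_t)+\beta(b_t-a_s)-\alpha(b_s-a_s)-\beta(b_t-a_t)
=h(a_s-a_t)=s-t.
\end{equation}
Since $f$ is an isometry, we also have
$$D(s)=\|\tilde b_s-\tilde a_t\|+\|\tilde b_t-\tilde a_s\|
-\|\tilde b_s-\tilde a_s\|-\|\tilde b_t-\tilde a_t\|,$$
and each of these four vectors is $\ell_tu_t+O(|s-t|)$. Suppose that $u_t$ has
only one supporting functional $\varphi$. By Lemma~\ref{l:basic}(1), replacing
each of the four norms by the value of $\varphi$ on the same vector causes an
error $o(|s-t|)$. The four values of $\varphi$ cancel by linearity. Hence
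$D(s)=o(|s-t|)$, which contradicts \eqref{eq:four} as $s$ decreases to $t$.

Thus every $u_t$ is a corner. By Lemma~\ref{l:basic}(3), the image of $(-m,m)$
under the continuous map $t\mapsto u_t$ is at most countable. Being a connected
metric space, it consists of a single point $\tilde c$. The required equality
extends to $t=\pm m$ by continuity.
\end{proof}

\begin{lemma}\label{l:affine}
There are a linear isomorphism $T:X\to Y$ and a vector $w\in Y$ such that
$Tc=\tilde c$ and $\tilde b_t=Tb_t+w$ for all $t\in[-m,m]$.
\end{lemma}

\begin{proof}
Let $\tilde\alpha,\tilde\beta$ be the extreme functionals at $\tilde c$. We
first check that the continuous function
$t\mapsto(\tilde\alpha-\tilde\beta)(\tilde b_t)$ is injective on $(-m,m)$.
Otherwise, for some $s\ne t$ in this interval, the line
$\tilde b_t+\IR\tilde c$ contains three distinct points
$\tilde a_t,\tilde b_t,\tilde b_s$ of $S_Y$. Such a line misses the interior of
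$B_Y$, so $\frac12(\tilde a_t+\tilde b_t)=f(x)$ for some $x\in S_X$. Then
$\|b_t-x\|=\|x-a_t\|=\frac12\ell_t$, and by Lemma~\ref{l:basic}(2) the point $x$
is the midpoint of $[a_t,b_t]$. But this midpoint is not on $S_X$.

So the function is strictly monotone. Interchanging $\tilde\alpha$ and
$\tilde\beta$ if necessary, we assume that it increases, as does
$(\alpha-\beta)(b_t)=t$.

Fix $t\in(-m,m)$. The vectors $b_s-a_t=\ell_tc+(b_s-b_t)$ and
$\tilde b_s-\tilde a_t=\ell_t\tilde c+(\tilde b_s-\tilde b_t)$ have equal norms.
Applying Lemma~\ref{l:basic}(1) to both, we get
$$\max\{\alpha(b_s-b_t),\,\beta(b_s-b_t)\}
=\max\{\tilde\alpha(\tilde b_s-\tilde b_t),\,\tilde\beta(\tilde b_s-\tilde b_t)\}
+o(|s-t|).$$
By monotonicity, both maxima equal their first entries when $s>t$, and their
second entries when $s<t$. Consequently, at every point of $(-m,m)$,
\begin{itemize}
\item the function $t\mapsto\tilde\alpha(\tilde b_t)-\alpha(b_t)$ has right
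derivative zero;
\item the function $t\mapsto\tilde\beta(\tilde b_t)-\beta(b_t)$ has left
derivative zero.
\end{itemize}
Being continuous, both functions are constant\footnote{If $g$ is continuous and
has right derivative zero, then for $\e>0$ each of the functions $\pm g(t)+\e t$
attains its maximum over any compact subinterval at the right end. Now let
$\e\to0$. Left derivatives are treated by reflection.} on $[-m,m]$.

Define the isomorphism $T$ by $\tilde\alpha\circ T=\alpha$ and
$\tilde\beta\circ T=\beta$. Then $Tc=\tilde c$, and both coordinates
$\tilde\alpha,\tilde\beta$ of the vector $w=\tilde b_t-Tb_t$ are independent
of $t$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

Let $X$ be a non-smooth $2$-dimensional Banach space and $f:S_X\to S_Y$ a
bijective isometry. Choose a corner $c\in S_X$ and keep the notation of
Section~\ref{s:chords}.

Any $x\in S_X$ lies in the segment $[a_t,b_t]$ with $t=h(x)$. Therefore
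$b_t-x=\|b_t-x\|\,c$ and
$$\|\tilde b_t-f(x)\|+\|f(x)-\tilde a_t\|=\|b_t-x\|+\|x-a_t\|=\ell_t.$$
By Lemmas~\ref{l:parallel} and \ref{l:basic}(2),
$$\tilde b_t-f(x)=\|b_t-x\|\,\tilde c=T(b_t-x),$$
and Lemma~\ref{l:affine} gives $f(x)=Tx+w$.

In particular $S_Y=T(S_X)+w$, so the bounded set $S_Y$ is symmetric about both
$0$ and $w$. It is then invariant under translation by $2w$, whence $w=0$. Thus
$T$ extends $f$ and maps $S_X$ onto $S_Y$. By homogeneity, $T$ is a linear
isometry of $X$ onto $Y$.\qed

\begin{remark}
Let $X,Y$ be $2$-dimensional with $X$ non-smooth, and let $K\subset X$ and
$L\subset Y$ be compact convex sets with non-empty interiors. Up to the formula
$f(x)=Tx+w$, the proof applies to any bijective isometry
$f:\partial K\to\partial L$, with $[-m,m]$ replaced by $h(K)$. Since $K$ has
chords in every direction, $T$ preserves the norm, so $f$ extends to an affine
isometry. Compare \cite[Theorem~1.2]{CS}, which concerns piecewise $C^1$ curves
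and strictly convex norms with finitely many, and at least four, corners.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ban} T.~Banakh,
{\em Every $2$-dimensional Banach space has the Mazur--Ulam property},
Linear Algebra Appl. {\bf 632} (2022), 268--280.

\bibitem{BCS} T.~Banakh, J.~Cabello S\'anchez,
{\em Every non-smooth $2$-dimensional Banach space has the Mazur--Ulam
property}, Linear Algebra Appl. {\bf 625} (2021), 1--19.

\bibitem{San} J.~Cabello S\'anchez,
{\em A reflection on Tingley's problem and some applications},
J. Math. Anal. Appl. {\bf 476} (2019), 319--336.

\bibitem{CS} J.~Cabello S\'anchez,
{\em Linearity of isometries between convex Jordan curves},
arXiv:2102.11226 (2021).

\bibitem{CD} L.~Cheng, Y.~Dong,
{\em On a generalized Mazur--Ulam question: extension of isometries between
unit spheres of Banach spaces}, J. Math. Anal. Appl. {\bf 377} (2011), 464--470.

\bibitem{KM} V.~Kadets, M.~Mart\'\i n,
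{\em Extension of isometries between unit spheres of finite-dimensional
polyhedral Banach spaces}, J. Math. Anal. Appl. {\bf 396} (2012), 441--447.

\bibitem{Man} P.~Mankiewicz,
{\em On extension of isometries in normed linear spaces},
Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. {\bf 20} (1972),
367--371.

\bibitem{MU} S.~Mazur, S.~Ulam,
{\em Sur les transformations isom\'etriques d'espaces vectoriels norm\'es},
C. R. Acad. Sci. Paris {\bf 194} (1932), 946--948.

\bibitem{NT} J.~Nakamura, R.~Tanaka,
{\em Rigidity of unit spheres in finite-dimensional real normed spaces},
arXiv:2609.31096 (2026); also listed as {\em Affine rigidity of convex
boundaries in finite-dimensional normed spaces}.

\bibitem{OAI} OpenAI,
{\em A positive solution to Tingley's problem},
preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{Tingley} D.~Tingley,
{\em Isometries of the unit sphere},
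Geom. Dedicata {\bf 22} (1987), 371--378.

\end{thebibliography}

\end{document}
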